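\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Q{{\bf Q}}
\def\RP{{\bf RP}}
\def\ep{\epsilon}

\begin{document}

\title[Characteristic factors along cubes]{A short proof of the theorem on
topological characteristic factors along cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Shao proved that, after passing to proximal extensions, the maximal
$(d-1)$-step pro-nilfactor of a minimal system is characteristic along cubes of
order $d$. We give a short proof, with almost one to one extensions. Its main
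step is a single limit argument, which moves one vertex of a dynamical
parallelepiped inside its fibre under an open factor map.
\end{abstract}

\maketitle

\section{Introduction}

This note is prompted by the work of Cai and Shao \cite{CS}, who found a
topological analogue of the results of Host and Kra \cite{HK} on averages along
cubes. Its purpose is to prove their main theorem by point-set arguments.

\subsection{Characteristic factors in ergodic theory}

A factor is characteristic for a multiple ergodic average if conditioning each
function on it leaves the limit unchanged. The idea goes back to Furstenberg
\cite{Fu}. For progressions and for cubes, Host and Kra \cite{HK} showed that
pro-nilsystems are such factors.

\subsection{Topological characteristic factors along arithmetic progressions}

In topological dynamics, saturation takes the place of conditioning.

\begin{de}
Given a map $\phi:X\to Y$, a set $L\subset X$ is {\em $\phi$-saturated} if it is
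a union of fibres of $\phi$.
\end{de}

Glasner \cite{G} studied factors for which the orbit closure of a generic
diagonal point under $T\times T^2\times\cdots\times T^d$ is saturated. Glasner,
Huang, Shao, Weiss and Ye \cite{GHSWY} proved that the maximal $\infty$-step
pro-nilfactor is such a factor, up to almost one to one extensions.

\subsection{Topological characteristic factors along cubes and the main result}

For a system $(X,T)$, $d\in\N$ and $x\in X$, put
$$F_x=\overline{\big\{(T^{{\bf n}\cdot\ep}x)_{\ep\in\{0,1\}^d\setminus\{{\bf 0}\}}:
{\bf n}\in\Z^d\big\}}\subset X^{2^d-1}.$$

\begin{de}[\cite{CS}]
Let $\phi:(X,T)\to(Y,T)$ be a factor map. One calls $Y$ a {\em topological cubic
characteristic factor of order $d$} of $X$ if $F_x$ is
$\phi\times\cdots\times\phi$-saturated for all $x$ in some dense $G_\delta$
subset of $X$.
\end{de}

\begin{thm}\label{main}
Let $d\in\N$, and let $\pi:X\to Z_{d-1}$ be the maximal $(d-1)$-step
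pro-nilfactor of a minimal system $(X,T)$. There are minimal systems $X',Y'$ and
a commutative diagram of factor maps
$$\begin{CD}
X @<{\theta'}<< X'\\
@V{\pi}VV @VV{\pi'}V\\
Z_{d-1} @<{\theta}<< Y'
\end{CD}$$
in which $\theta$ and $\theta'$ are almost one to one, hence proximal, and $Y'$
is a topological cubic characteristic factor of order $d$ of $X'$.
\end{thm}

\begin{cor}\label{cor}
If $\pi$ is open, then $Z_{d-1}$ itself is a topological cubic characteristic
factor of order $d$ of $X$. This applies when $X$ is distal, and when $X$ is
weakly mixing, in which case $Z_{d-1}$ is trivial.
\end{cor}

With proximal extensions, Theorem \ref{main} is \cite[Theorem 1.7]{CS}. The proof
there passes to a relatively incontractible (RIC) extension and applies the
lifting theorem for the regionally proximal relation $\RP^{[d-1]}$. An argument
with nested open sets shows that every minimal point of $X^{2^d}$ with all
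coordinates in one fibre is a parallelepiped, and the RIC property makes these
points dense in the fibre product. \'Alvarez and Donoso \cite{AD} obtained almost
one to one extensions from an algebraic theory of cubes on the universal minimal
system; the saturation of parallelepipeds under open maps is their Lemma 5.14.
\'Alvarez \cite{A} gave a further proof, valid for arbitrary acting groups, which
we have not compared with ours line by line. A related measure-theoretic result
is due to Qiu and Yu \cite{QY}. Thus the statement of Theorem \ref{main} is
known, and our contribution is the proof.

The simplification comes from the order of two steps. In \cite{CS} all the
vertices are first changed inside a single fibre, and openness is used afterwards.
We use openness each time a vertex is changed. The only parallelepipeds needed at
the start are then those of the form $(b,a,\ldots,a)$, which are exactly the ones
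that describe the fibres of $\pi$. Moreover one fibre suffices. It can be chosen
where the diagram is one to one, so no lifting theorem is needed.

Beyond this description of the fibres (Theorem \ref{fibres}), which the earlier
papers also quote, the proof uses only compactness and Baire category. It does
not call on RIC extensions, minimal points in products, enveloping semigroups, or
the minimality of the cube and face actions.

Changing one vertex at a time with the help of the symmetries of the cube is an
idea taken from \cite[Lemma 3.1]{CS}. Replacement of a vertex is also familiar
for distal systems \cite{HKM} and for nilspaces \cite{ACS}.

\section{Preliminaries}

\subsection{Topological dynamical systems}

A {\em system} $(X,T)$ is a compact metric space together with a homeomorphism.
It is {\em minimal} if all its orbits are dense. A {\em factor map} is a
continuous equivariant surjection. The transformation of every system is denoted
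by $T$.

\subsection{Cubes and dynamical parallelepipeds}

Let $X^{[d]}=X^{\{0,1\}^d}$. We write its points as
${\bf x}=(x_\ep)_\ep=(x_{\bf 0},{\bf x}_*)$ with ${\bf x}_*\in X^{2^d-1}$, and put
$a^{[d]}=(a,\ldots,a)$. A map $\phi$ applied in every coordinate is written
$\phi^{[d]}$. With ${\bf n}\cdot\ep=\sum_i n_i\ep_i$, the set of {\em dynamical
parallelepipeds} is
$$\Q^{[d]}(X)=\overline{\big\{(T^{{\bf n}\cdot\ep}x)_{\ep\in\{0,1\}^d}:
x\in X,\ {\bf n}\in\Z^d\big\}}.$$
The {\em cube group} $\G^{[d]}$ consists of the maps
$(x_\ep)_\ep\mapsto(T^{m+{\bf n}\cdot\ep}x_\ep)_\ep$ with $m\in\Z$ and
${\bf n}\in\Z^d$. Those with $m=0$ form the {\em face group} $\F^{[d]}$, so the
$\F^{[d]}$-orbit closure of $x^{[d]}$ is $\{x\}\times F_x$.

Three facts follow at once from the definition.
\begin{enumerate}
\item[(Q1)] $\Q^{[d]}(X)$ is $\G^{[d]}$-invariant. If $X$ is minimal, then
$\G^{[d]}a^{[d]}$ is dense in it for every $a\in X$, because the points $T^ma$
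are dense in $X$.
\item[(Q2)] $\Q^{[d]}(X)$ is invariant under the permutation of coordinates given
by a reflection $\ep_i\mapsto1-\ep_i$: replace $x$ by $T^{n_i}x$ and $n_i$ by
$-n_i$. Any vertex is carried to ${\bf 0}$ by a product of such reflections.
\item[(Q3)] $\phi^{[d]}\Q^{[d]}(X)=\Q^{[d]}(Y)$ for every factor map
$\phi:X\to Y$, by compactness.
\end{enumerate}

\subsection{Pro-nilfactors}

A minimal {\em $k$-step pro-nilsystem} is an inverse limit of minimal translations
on $k$-step nilmanifolds. Every minimal system has a largest factor of this kind,
namely $Z_k=X/\RP^{[k]}$; the factor $Z_0$ is a point. Its fibres were described
by Host, Kra and Maass for distal systems, and by Shao and Ye in general.

\begin{thm}[\cite{HKM,SY}]\label{fibres}
Let $(X,T)$ be minimal, $d\in\N$, and let $\pi:X\to Z_{d-1}$ be the factor map.
For $a,b\in X$,
$$\pi(a)=\pi(b)\iff(b,a,\ldots,a)\in\Q^{[d]}(X).$$
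\end{thm}

For $d=1$ this says that $\Q^{[1]}(X)=X\times X$, which holds by minimality.

\subsection{Some fundamental extensions}

A factor map $\phi:X\to Y$ is open if and only if it lifts convergent sequences:
\begin{equation}\label{open}
\text{if } y_k\to\phi(x), \text{ then there are } x_k\in\phi^{-1}(y_k)
\text{ with } x_k\to x.
\end{equation}
It is {\em almost one to one} if $\phi^{-1}(\phi(x))=\{x\}$ for all $x$ in a dense
$G_\delta$ set. It is {\em proximal} if
$\inf_n{\rm dist}(T^nx,T^nx')=0$ whenever $\phi(x)=\phi(x')$. An almost one to one
map of minimal systems is proximal: let $T^{n_k}\phi(x)$ tend to a point with a
single preimage; then $T^{n_k}x$ and $T^{n_k}x'$ both tend to that preimage.

The next result is the classical O-diagram. We include the usual construction
for completeness.

\begin{thm}[\cite{V,AG}]\label{O}
Let $\pi:X\to Z$ be a factor map of minimal systems. There are a minimal system
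$Y'$, a factor map $\theta:Y'\to Z$ and a minimal subsystem
$X'\subset X\times Y'$, with projections $\theta':X'\to X$ and $\pi':X'\to Y'$,
such that $\pi\theta'=\theta\pi'$, the maps $\theta,\theta'$ are almost one to
one, and $\pi'$ is open.
\end{thm}

\begin{proof}
Give the nonempty closed subsets of $X$ the Hausdorff metric. The map
$z\mapsto\pi^{-1}(z)$ is upper semicontinuous, so its points of continuity form a
dense $G_\delta$ set $C\subset Z$ \cite{Fo}, which is invariant. Put
$$Y'=\overline{\{\pi^{-1}(z):z\in C\}},\qquad X'=\{(x,A):x\in A\in Y'\}.$$
Each $A\in Y'$ lies over a single point $\theta(A)$ of $Z$, and $A$ is the whole
fibre if $\theta(A)\in C$. Hence $\theta$ is one to one over $C$, and $\theta'$ is
one to one over $\pi^{-1}C$. If $x\in A=\lim A_k$, then $x$ is a limit of points
$x_k\in A_k$, so $\pi'$ is open by (\ref{open}). Since $\theta^{-1}C$ is a dense
$G_\delta$ set in $Y'$, it follows that $D=(\theta\pi')^{-1}C$ is a dense
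$G_\delta$ set in $X'$. A nonempty closed invariant subset of $X'$ projects onto
$X$, so it contains $D$ and equals $X'$. Thus $X'$ and its factor $Y'$ are minimal.
\end{proof}

\section{Topological characteristic factors along cubes}

We first show that $\Q^{[d]}(X')$ is saturated, and then that its generic slice is
$F_x$.

\subsection{The parallelepipeds $\Q^{[d]}$}

\begin{lem}\label{key}
Let $\phi:X\to Y$ be an open factor map of minimal systems and $d\in\N$. Suppose
that some point $a\in X$ satisfies
\begin{equation}\label{corner}
(b,a,\ldots,a)\in\Q^{[d]}(X)\quad\text{for all } b\in\phi^{-1}(\phi(a)).
\end{equation}
Then $\Q^{[d]}(X)$ is $\phi^{[d]}$-saturated; that is,
$\Q^{[d]}(X)=(\phi^{[d]})^{-1}\Q^{[d]}(Y)$.
\end{lem}

\begin{proof}
Let ${\bf x}\in\Q^{[d]}(X)$ and $\phi(x')=\phi(x_{\bf 0})$. We claim that
$(x',{\bf x}_*)\in\Q^{[d]}(X)$.

By (Q1) there are $S_k\in\G^{[d]}$ with $S_ka^{[d]}\to{\bf x}$. Let $T^{m_k}$ be
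the ${\bf 0}$-coordinate of $S_k$. Then $\phi(T^{m_k}a)\to\phi(x')$, so by
(\ref{open}) there are $x'_k\to x'$ with $\phi(x'_k)=\phi(T^{m_k}a)$. The points
$b_k=T^{-m_k}x'_k$ lie in the fibre of $a$. By (\ref{corner}) and (Q1),
$$(x',{\bf x}_*)=\lim_{k\to\infty}S_k(b_k,a,\ldots,a)\in\Q^{[d]}(X).$$

By (Q2) the same holds at every vertex: any one coordinate of a parallelepiped may
be replaced by any point of its fibre. Replacing the $2^d$ coordinates in turn
shows that $\Q^{[d]}(X)$ is saturated. The formula follows from (Q3).
\end{proof}

\begin{thm}\label{Qsat}
Let $(X,T)$ be minimal and $d\in\N$, and apply Theorem \ref{O} to
$\pi:X\to Z_{d-1}$. Then $\Q^{[d]}(X')=(\pi'^{[d]})^{-1}\Q^{[d]}(Y')$.
\end{thm}

\begin{proof}
Since $\pi'$ is open, it suffices to verify (\ref{corner}) for $\pi'$. Choose
$y\in Y'$ with $\theta^{-1}(\theta(y))=\{y\}$, and let $a'=(a,y)$ and $b'=(b,y)$
be any points of $X'$ over $y$. Then $\pi(a)=\pi(b)=\theta(y)$, so
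$(b,a,\ldots,a)\in\Q^{[d]}(X)$ by Theorem \ref{fibres}. By (Q3) this point has a
preimage in $\Q^{[d]}(X')$. By the choice of $y$, the only preimages of $a$ and
$b$ under $\theta'$ are $a'$ and $b'$. Hence $(b',a',\ldots,a')\in\Q^{[d]}(X')$.
\end{proof}

\subsection{Topological characteristic factors along cubes}

For minimal systems the next lemma is stated without proof in
\cite[Lemma 3.13]{CS} and proved in \cite[Section 4]{GGY}. The standard category
argument for semicontinuous maps gives it directly.

\begin{lem}\label{slice}
For every system $(X,T)$ and $d\in\N$ there is a dense $G_\delta$ set
$X_0\subset X$ such that
$$F_x=\{{\bf w}\in X^{2^d-1}:(x,{\bf w})\in\Q^{[d]}(X)\}\quad
\text{for all } x\in X_0.$$
\end{lem}

\begin{proof}
For $U$ in a countable base of $X^{2^d-1}$, let
$$O_U=\{x\in X:(T^{{\bf n}\cdot\ep}x)_{\ep\ne{\bf 0}}\in U
\text{ for some } {\bf n}\in\Z^d\}.$$
This set is open, so its boundary is closed and nowhere dense. By Baire's theorem,
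$X_0=X\setminus\bigcup_U\partial O_U$ is a dense $G_\delta$ set.

Let $x\in X_0$ and $(x,{\bf w})\in\Q^{[d]}(X)$. For each basic set $U\ni{\bf w}$,
the definition of $\Q^{[d]}(X)$ gives $x\in\overline{O_U}$. Hence $x\in O_U$, and
$U$ meets $F_x$. As $F_x$ is closed, ${\bf w}\in F_x$. The opposite inclusion
holds for every $x$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the diagram given by Theorem \ref{O}. The set $\Q^{[d]}(X')$ is saturated by
Theorem \ref{Qsat}. Hence each slice $\{{\bf w}:(x,{\bf w})\in\Q^{[d]}(X')\}$ is
$\pi'\times\cdots\times\pi'$-saturated. By Lemma \ref{slice}, this slice is $F_x$
for all $x$ in a dense $G_\delta$ subset of $X'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{fibres}, $\pi$ satisfies (\ref{corner}). If it is open, Lemmas
\ref{key} and \ref{slice} therefore apply to $X$ itself. Factor maps of minimal
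distal systems are open \cite{Vr}. If $X$ is weakly mixing, then $Z_{d-1}$ is both
weakly mixing and distal, hence a point, and again $\pi$ is open.
\end{proof}

\begin{rem}
The proof also covers the version in \cite{A}, where an arbitrary group acts
minimally on a compact metric space. With the cube and face groups of \cite{GGY},
properties (Q1)--(Q3) hold, and $\Q^{[d]}(X)$ is still the closure of the union of
the face orbits of diagonal points. The equivalence in Theorem \ref{fibres} is
then the definition of the factor $X/{\bf NRP}^{[d-1]}$ constructed in \cite{GGY}.
One has only to write group elements in place of powers of $T$.
\end{rem}

\subsection{A counterexample}

We end by noting that for $d\ge3$ the extensions in Theorem \ref{main} cannot be
omitted, so that \cite[Question 1.9]{CS} has a negative answer. The system below
is used in \cite[Example 3.7]{CS}, following \cite{DDMSY}, to show that $\Q^{[d]}$
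need not be saturated. We add the passage to $F_x$.

\begin{exam}
Let $\alpha\in(0,1)$ be irrational. Let $X$ be the Sturmian subshift that codes
the rotation by $\alpha$ of $\T=\mathbb R/\Z$ with the arcs $[0,1-\alpha)$ and
$[-\alpha,0)$. It is minimal, and the factor map $\pi:X\to\T$ is almost one to
one. As $\pi$ is proximal and pro-nilsystems are distal, $Z_k=\T$ for all $k\ge1$.

The two clopen sets determined by the symbol at time $0$ are mapped onto
$[0,1-\alpha]$ and $[-\alpha,0]$. Choose $a$ in the first and $b$ in the second
with $\pi(a)=\pi(b)=0$, and choose $c\in X$ with $\pi(c)\notin\Z\alpha$. Suppose
that $(b,a,a,b)\in\Q^{[2]}(X)$. By (Q1) it can be approximated by points of
$\G^{[2]}c^{[2]}$. A close enough approximation projects to points of $\T$
represented by numbers
$$t_{00},t_{11}\in(-\tfrac14,0),\qquad t_{10},t_{01}\in(0,\tfrac14).$$
Then $t_{10}+t_{01}-t_{00}-t_{11}$ is an integer lying in $(0,1)$, which is
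absurd. Since $a^{[2]}\in\Q^{[2]}(X)$, the set $\Q^{[2]}(X)$ is not saturated.

Now let $d\ge3$ and $x\in X$. By (Q1), the projection of $F_x$ to the four
coordinates $(\ep_1,\ep_2,1,0,\ldots,0)$ is $\Q^{[2]}(X)$. A coordinate projection
of a saturated set is saturated, so $F_x$ is not saturated for any $x$.
\end{exam}

\end{document}
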